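\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}{Construction}

\begin{document}
\title{Universal graphs with a forbidden subtree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rado \cite{rad} showed that a single countable graph contains all the others, and Komj\'ath and Pach \cite{kp} took up the question of what remains true when a finite subgraph is forbidden. Call a graph \emph{$T$-free} if none of its subgraphs is isomorphic to $T$. Among countable $T$-free graphs, one that contains all the rest as subgraphs is called \emph{weakly universal}, and one that contains them as induced subgraphs is called \emph{strongly universal}.

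When $T$ is a tree, the answer was conjectured by Tallgren and established by Cherlin and Shelah \cite{cs}. The \emph{tripod} $S(d_1,d_2,d_3)$ consists of three paths of lengths $d_1\ge d_2\ge d_3\ge1$ issuing from a common center. It is a \emph{near-path} if $d_3=1$.

\begin{theorem}[Tree Conjecture]\label{main}
For a finite tree $T$, these three conditions are equivalent.
\begin{enumerate}
\item A weakly universal $T$-free graph exists.
\item A strongly universal $T$-free graph exists.
\item $T$ is a path or a near-path.
\end{enumerate}
\end{theorem}

The implication $(3\Rightarrow2)$ comes from \cite{kmp,ct}. Special cases of $(1\Rightarrow3)$ were obtained in \cite{gk,cst,fk}. The proof in \cite{cs} prunes $T$ to a critical tree, treats trees with a unique vertex of maximal degree, and divides the remaining trees into fourteen cases. Most of these need their own family of $T$-free graphs, together with a decoding argument that recognizes a member of the family inside a larger $T$-free graph. Decoding is the delicate part, because the larger graph may have extra edges.

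We give a self-contained proof with no pruning and three families of $T$-free graphs, only one of which has to be decoded. The main idea is to allow the extra edges and count. If all of $T$, apart from some pendant paths at one vertex, can be placed with that vertex at $u$, then every long path from $u$ meets a fixed set of bounded size. A walk through such vertices can therefore be followed with boundedly many choices at each step. This gives exponentially many possibilities, whereas the graphs we construct can be wired in factorially many ways. The argument applies to every tree other than a path or tripod. Its two cases use the same graph, made of cliques joined by paths, with different attachments.

Several ingredients come from earlier work. Lehner \cite{leh} compared exponential with factorial growth to show that no countable graph of bounded degree contains all connected graphs of maximal degree three. Our Proposition~\ref{count} adapts this to a setting in which degrees may be infinite. Cliques joined by paths appear in Goldstern and Kojman \cite{gk}, and regular graphs of large girth in F\"uredi and Komj\'ath \cite{fk}. From \cite{cs} we take the idea of joining the root of a large piece of $T$ to many vertices, and of excluding $T$ by comparing distances between vertices of high degree. Our chain for tripods is a variant of the one used there. The proof of $(3\Rightarrow2)$ is included for completeness. It follows the method of \cite{ct}, for which see also \cite{kri}. No result from these papers is assumed.

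The counting argument is in \S\ref{confined}, and tripods are treated in \S\ref{tripods}. The case division for the other trees is set up in \S\ref{toward}, and the two cases occupy \S\ref{caseI} and \S\ref{caseII}. In \S\ref{end} we deal with paths and near-paths and assemble the proof.

All graphs are countable, and $t$ is the number of vertices of $T$. An \emph{embedding} is an injection preserving adjacency. The length of a path is its number of edges. A \emph{ray} is a one-way infinite path, and a \emph{double ray} is a two-way infinite path.

\section{Confined vertices}\label{confined}

A \emph{branch vertex} of $T$ is a vertex of degree at least $3$. In this section $T$ has a branch vertex, so $t\ge4$. Consider a path in $T$ that starts at a branch vertex and whose inner vertices have degree $2$ in $T$. It is a \emph{leg} if it ends at a leaf, and a \emph{link} if it ends at another branch vertex. For a branch vertex $v$, let $T_v$ be the tree obtained by deleting the legs at $v$, keeping $v$ itself.

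\begin{definition}
A vertex $u$ of a graph $G$ is \emph{confined} if there is a set $C_u$ of fewer than $t$ vertices, not containing $u$, which meets every path of length $t$ starting at $u$.
\end{definition}

\begin{lemma}\label{legs}
If $G$ is $T$-free and some embedding of $T_v$ into $G$ takes $v$ to $u$, then $u$ is confined.
\end{lemma}

\begin{proof}
Extend the embedding over as many legs at $v$ as possible, and let $C_u$ be its image with $u$ removed. At least one leg is missing. A path of length $t$ from $u$ avoiding $C_u$ would accommodate that leg.
\end{proof}

\begin{construction}
Let $X$ be a $k$-regular graph and $L\ge1$. Replace each vertex $x$ of $X$ by a clique of order $k$, with one vertex for each edge at $x$. For each edge of $X$, join the two corresponding clique vertices by a new path of length $L$, called a \emph{connector}. The result is $\Sigma(X,L)$.
\end{construction}

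By the \emph{cliques} of $\Sigma(X,L)$ we mean those just introduced. Each clique vertex lies on exactly one edge leaving its clique, which we call its \emph{exit}.

\begin{proposition}\label{count}
Let $G$ be a countable graph, $k\ge3$ and $L\ge1$. There is a countable $k$-regular graph $X$ of girth at least $3t$ such that no embedding of $\Sigma(X,L)$ into $G$ takes all vertices to confined vertices.
\end{proposition}

We first isolate the counting.

\begin{lemma}\label{words}
Let $D$ be a countable directed graph with out-degrees at most $\Delta<\infty$. There is an infinite sequence of letters $a_1,a_2,\dots$, each letter occurring $t+1$ times, which no directed walk $x_1,x_2,\dots$ in $D$ fits. Here a walk \emph{fits} the sequence if there are pairwise disjoint sets $S_a$, each of size at most $t$, with $x_j\in S_{a_j}$ for all $j$.
\end{lemma}

\begin{proof}
Enumerate the vertices of $D$. We build the sequence in blocks, the $i$th block excluding all walks that start at the $i$th vertex. Suppose $m$ terms have been chosen. The next block will be a concatenation of $t+1$ permutations of $n$ new letters, so there are $(n!)^{t+1}$ candidates.

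At most $\Delta^{m+(t+1)n}$ walks with $m+(t+1)n$ terms start at the given vertex. If such a walk fits a candidate, then its last $(t+1)n$ terms take at most $tn$ distinct values, and the candidate is determined by assigning a letter to each value. Thus each walk fits at most $n^{tn}$ candidates. For large $n$,
\[
(n!)^{t+1}\ge (n/e)^{(t+1)n}>\Delta^{m+(t+1)n}\,n^{tn},
\]
so some candidate is fitted by none of these walks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Put $s=t+1$ and $M=9s(L+1)$. Fix a set $C_u$ for each confined vertex $u$ of $G$, and call a move from $u$ to a member of $C_u$ a \emph{jump}. Define $D$ on $V(G)$ by putting an arc from $x$ to $y$ when $y$ can be reached from $x$ in at most $M$ jumps. The out-degrees are bounded, so Lemma~\ref{words} provides a sequence $(a_j)$.

For each letter $a$ take a directed path $R_a$ with $3s$ vertices, these paths being disjoint. For each $j$, join a vertex in the last third of $R_{a_j}$ to a vertex in the first third of $R_{a_{j+1}}$ by a new path of length $3t$. As each letter occurs $s$ times, we need never use a vertex twice. The resulting graph has maximal degree $3$ and girth at least $3t$. Attach trees to make it $k$-regular, and call the result $X$.

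Walk forward along $R_{a_1}$, cross the first new path, walk forward along $R_{a_2}$, and so on. This walk never backtracks, and each visit to $R_a$ covers its whole middle third. Lift it to a walk $W$ in $\Sigma(X,L)$, which follows the corresponding connectors and crosses each clique in one step. By the girth condition, any $t+1$ consecutive terms of $W$ form a path. Let $S_a$ consist of the first $t$ vertices in the lift of the middle third of $R_a$. These sets are pairwise disjoint. The walk $W$ runs through $S_{a_1},S_{a_2},\dots$ in turn, and any two successive passages lie in a segment of $W$ of length at most $M$.

Suppose now that $\Sigma(X,L)$ is a subgraph of $G$ with all its vertices confined. Mark the first term of $W$. Whenever a term $u$ has been marked, one of the next $t$ terms lies in $C_u$, and we mark one such term. Then any $t$ consecutive terms include a marked one. Choose a marked term $x_j$ in the $j$th passage, so that $x_j\in S_{a_j}$. Then $x_{j+1}$ is reached from $x_j$ in at most $M$ jumps. Hence $(x_j)$ is a walk in $D$ which fits $(a_j)$, a contradiction.
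\end{proof}

\begin{corollary}\label{criterion}
Fix a branch vertex $v$ of $T$ and integers $k\ge3$, $L\ge1$. Suppose that for every countable $k$-regular graph $X$ of girth at least $3t$ there is a countable graph $\Gamma$ containing $\Sigma(X,L)$ such that
\begin{enumerate}
\item $\Gamma$ is $T$-free;
\item for each vertex $u$ of $\Sigma(X,L)$, some embedding of $T_v$ into $\Gamma$ takes $v$ to $u$.
\end{enumerate}
Then no weakly universal $T$-free graph exists.
\end{corollary}

\begin{proof}
Given a countable $T$-free graph $G$, choose $X$ by Proposition~\ref{count}. By Lemma~\ref{legs}, the corresponding $\Gamma$ does not embed into $G$.
\end{proof}

\section{Tripods}\label{tripods}

The graphs $\Sigma(X,L)$ just used contain the tripod $T$ whenever $T$ is one, so tripods need a separate argument. In this section $T=S(d_1,d_2,r)$ with $r\ge2$.

\begin{construction}
For $\epsilon\in\{0,1\}^{\mathbb Z}$ take vertices $z_i$ and disjoint sets $I_i$ of $r-1+\epsilon_i$ further vertices $(i\in\mathbb Z)$. The $i$th \emph{block} is the complete graph on $I_i\cup\{z_i,z_{i+1}\}$, with the edge $z_iz_{i+1}$ removed if $\epsilon_i=1$. Let $\Gamma^\epsilon$ be the union of the blocks.
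\end{construction}

\begin{lemma}
$\Gamma^\epsilon$ is $T$-free.
\end{lemma}

\begin{proof}
Suppose it contains $S(r,r,r)$. If the center is in $I_i$, then one leg avoids both $z_i$ and $z_{i+1}$, forcing $|I_i|\ge r+1$. If the center is $z_i$, then two legs start in the same block, say the $i$th. One of them avoids $z_{i+1}$ and so uses $r$ vertices of $I_i$. Then $\epsilon_i=1$ and $I_i$ is exhausted, so the other leg cannot start.
\end{proof}

\begin{lemma}\label{decode}
Let $G$ be a connected $T$-free graph containing $\Gamma^\epsilon$.
\begin{enumerate}
\item The vertices $z_i,z_{i+1}$ are adjacent in $G$ exactly when $\epsilon_i=0$.
\item Each $z_i$ separates, in $G$, the part of $\Gamma^\epsilon$ on its left from the part on its right.
\item The $z_i$ are the only vertices $z$ for which two components of $G-z$ contain rays.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is $T$-free, we have the following.
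\begin{equation}\tag{$*$}
\parbox{0.8\linewidth}{If $R$ is a double ray in $G$, then no path with $r$ vertices in $G-R$ starts at a neighbor of $R$.}
\end{equation}

1. If $\epsilon_i=1$ and $z_iz_{i+1}$ were an edge, a double ray through this edge could avoid all $r$ vertices of $I_i$, contrary to $(*)$.

2. Otherwise there is a path $P$ in $G$ which meets $\Gamma^\epsilon$ only in its ends $x,y$, and these lie in no common block.

Suppose one end is some $z_i$. By symmetry we may take $x=z_i$, with $y$ to the right of $z_{i+1}$. Come from the left to $z_i$, follow $P$, and continue to the right from $y$. This double ray avoids the clique $I_i\cup\{z_{i+1}\}$, which has at least $r$ vertices and contains a neighbor of $z_i$. This contradicts $(*)$.

So $x\in I_i$ and $y\in I_j$ with $i\ne j$. As $r\ge2$, there is a double ray in $\Gamma^\epsilon$ which avoids $y$ and avoids $r-1$ vertices of $I_i$, including $x$. Run through these $r-1$ vertices, ending at $x$, and take one step along $P$. This again contradicts $(*)$.

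3. If $z$ is not one of the $z_i$, then $\Gamma^\epsilon-z$ is connected. A ray in another component of $G-z$ would be disjoint from $\Gamma^\epsilon$. As $G$ is connected, some such ray would start at a neighbor of $\Gamma^\epsilon$. But every vertex of $\Gamma^\epsilon$ lies on a double ray in $\Gamma^\epsilon$, so $(*)$ rules this out.
\end{proof}

\begin{proposition}\label{tripod}
If $T$ is a tripod other than a near-path, no weakly universal $T$-free graph exists.
\end{proposition}

\begin{proof}
By Lemma~\ref{decode}, a connected $T$-free graph containing $\Gamma^\epsilon$ determines the set of the $z_i$, then which of them lie between which, and then $\epsilon$ up to translation and reflection. So each component of a countable $T$-free graph contains a copy of $\Gamma^\epsilon$ for only countably many $\epsilon$.
\end{proof}

\section{The case division}\label{toward}

Suppose that $T$ is neither a path nor a tripod. Call a branch vertex \emph{external} if it lies on at most one link. We distinguish two cases, according to the lengths $\ell$ of the links at external vertices.

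\begin{description}
\item[Case I.] Some link at an external vertex has length $\ell\ge3$.
\item[Case II.] Every link at an external vertex has length $\ell\le2$.
\end{description}

Case II includes the trees with just one branch vertex, which then has degree at least $4$. In both cases we shall verify the hypotheses of Corollary~\ref{criterion}.

\begin{definition}
A \emph{$p$-cluster} is a component of the subgraph of $T$ formed by the branch vertices and the links of length at most $p$. For a $p$-cluster $Z$, let $Z^+$ be the subtree of $T$ spanned by $Z$ and its neighbors.
\end{definition}

\begin{lemma}\label{cluster}
Let $\Gamma$ contain $\Sigma(X,L)$, and suppose that the inner vertices of the connectors have degree $2$ in $\Gamma$. If $Z$ is a $p$-cluster with $p<L$, then under any embedding of $Z^+$ into $\Gamma$, the image of $Z$ contains no edge or inner vertex of a connector.
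\end{lemma}

\begin{proof}
No branch vertex in $Z$ can go to an inner vertex of a connector. Hence a link in $Z$ which used one edge of a connector would use all $L$ of them.
\end{proof}

\section{Case I: $\ell\ge3$}\label{caseI}

Let $v$ be an external vertex whose link has length $\ell\ge3$, and let $w$ be the other end of that link. Delete the edges of the link from $T$, and let $B$ be the component containing $w$. Thus $T_v$ is the union of $B$ and the link.

\begin{construction}
Let $X$ be $\ell$-regular and $\Sigma=\Sigma(X,\ell+1)$. For each clique $Q$ of $\Sigma$ take a new copy $B_Q$ of $B$, and join its copy $w_Q$ of $w$ to every vertex of $Q$. The result is $\Gamma$.
\end{construction}

\begin{lemma}\label{Ifree}
$\Gamma$ is $T$-free.
\end{lemma}

\begin{proof}
Suppose that $f$ embeds $T$ into $\Gamma$. Whenever $f(x)$ lies in some $B_Q$, let $g(x)$ be the vertex of $B\subseteq T$ of which $f(x)$ is a copy. So $g$ is a partial map from $T$ to itself. It takes branch vertices to branch vertices, because $w$ is a branch vertex and the vertices of $B_Q-w_Q$ have the same degrees as their originals in $T$. We shall find a finite set which $g$ maps injectively into a proper subset. All distances below are measured in $T$.
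\begin{equation}\label{short}
\parbox{0.8\linewidth}{Let $P$ be a path in $T$ ending at a branch vertex $y$. If $f(y)\in Q$ and $f(P)\subseteq Q\cup\{w_Q\}$, then $P$ has length less than $\ell$.}
\end{equation}
Indeed, $y$ has two neighbors off $P$, and only one of them can use the exit at $f(y)$. So $f(P)$ omits one of the $\ell+1$ vertices of $Q\cup\{w_Q\}$.
\begin{equation}\label{port}
\parbox{0.8\linewidth}{If $f(x)=w_Q$ and $y$ is a branch vertex with $d(x,y)=\ell$, then $f(y)\in B_Q$.}
\end{equation}
Otherwise the image of the path from $x$ to $y$ begins by entering $Q$. It is too short to cross a connector and cannot end inside one. So it stays in $Q\cup\{w_Q\}$, contrary to (\ref{short}).
\begin{equation}\label{orbit}
\parbox{0.8\linewidth}{There is a nonempty set $O\subseteq V(T)$ which $g$ permutes.}
\end{equation}
Let $\delta\ge\ell$ be the greatest length of a path lying in an $\ell$-cluster, and call such a path of length $\delta$ \emph{extreme}. Let $P$ be extreme. Its ends are branch vertices, and by Lemma~\ref{cluster} its image lies in some $Q\cup B_Q$.

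Suppose that $f(P)$ meets $Q$. Since $w_Q$ separates $Q$ from the rest of $B_Q$, one end of $P$ goes into $Q$. By (\ref{short}), $P$ then consists of a segment of length less than $\ell$ from that end to $f^{-1}(w_Q)$, followed by a segment $P'$ mapped into $B_Q$. The link from $v$ to $w$, followed by $g(P')$, is a path of length greater than $\delta$. Its ends are branch vertices, and successive branch vertices on it are at most $\ell$ apart. So it lies in an $\ell$-cluster, contrary to the choice of $\delta$.

Hence $f(P)\subseteq B_Q$. As $g$ preserves branch vertices, $g(P)$ is again extreme. Thus $g$ maps the finite set of ends of extreme paths into itself, and a cycle of this map gives (\ref{orbit}).

If $f(x)$ and $f(y)$ lie in the same $B_Q$, then so does the image of the path between $x$ and $y$, and $d(g(x),g(y))=d(x,y)$. If they lie in different copies of $B$, that image passes through two copies of $w$, and
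\[
d(x,y)>d(g(x),w)+d(w,g(y))\ge d(g(x),g(y)).
\]
Since $g$ preserves the sum of the distances between members of $O$, the set $f(O)$ lies in a single $B_Q$. It follows that
\begin{equation}\label{level}
d(g(x),O)=d(x,O)\quad\text{whenever } f(x)\in B_Q.
\end{equation}

Finally, let $Y$ be the set of branch vertices at distance $d(w,O)+\ell$ from $O$. As $O\subseteq B$, we have $v\in Y$. Suppose that $y\in Y$ and $f(y)\notin B_Q$. Then every path from $O$ to $y$ passes through $x=f^{-1}(w_Q)$. By (\ref{level}) we have $d(x,O)=d(w,O)$, so $d(x,y)=\ell$, contradicting (\ref{port}). Therefore $f(Y)\subseteq B_Q$, and by (\ref{level}) the map $g$ sends $Y$ injectively into $Y\cap B$. This is impossible, since $v\notin B$.
\end{proof}

\begin{lemma}\label{Iplace}
For each vertex $u$ of $\Sigma$, some embedding of $T_v$ into $\Gamma$ takes $v$ to $u$.
\end{lemma}

\begin{proof}
Let $Q$ be a clique nearest to $u$, at distance $j$. Then $0\le j\le(\ell+1)/2\le\ell-1$. Map $B$ onto $B_Q$. Send the link from $w_Q$ through $\ell-j$ vertices of $Q$ and then $j$ steps along a connector, so as to end at $u$.
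\end{proof}

Corollary~\ref{criterion}, with $k=\ell$ and $L=\ell+1$, now gives the following.

\begin{proposition}\label{propI}
No tree in Case I admits a weakly universal $T$-free graph.
\end{proposition}

\section{Case II: $\ell\le2$}\label{caseII}

In this section ``cluster'' means $2$-cluster, and a link is \emph{long} if its length is at least $3$. The long links join the clusters in a tree pattern. An \emph{end cluster} is one that meets at most one long link. If there is more than one cluster, there are at least two end clusters.

For a vertex $x$ of a cluster $Z$, let $e(x)$ be the number of its neighbors outside $Z$, and put
\[
m(Z)=\sum_{x\in Z}\max(1,e(x)).
\]
This will be the order of the clique needed to hold $Z$. Fix an end cluster $Z$ with $m(Z)$ minimal, and put $k=m(Z)-1$.

If $Z$ is a single vertex $v$, then $v$ is external and lies on no link of length at most $2$. By the case hypothesis $v$ is the only branch vertex of $T$, so $e(v)\ge4$. Otherwise $Z$ has at least two leaves, each with $e\ge2$, and we let $v$ be a leaf of $Z$ lying on no long link. In either event $k\ge3$, and the $e(v)\ge2$ edges leaving $Z$ at $v$ all begin legs.

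\begin{construction}
Let $X$ be $k$-regular of girth at least $3t$, and let $\Sigma=\Sigma(X,3)$. If $Z$ is the only cluster, put $A=T$ and $\Gamma=\Sigma$.

Otherwise let $a,b$ be the first two inner vertices of the long link leaving $Z$, in that order. Let $A$ and $B$ be the components of $T-ab$ containing $a$ and $b$ respectively. Form $\Gamma$ from the disjoint union of $\Sigma$ and $B$ by joining $b$ to every vertex of $\Sigma$.
\end{construction}

\begin{lemma}\label{IIfree}
$\Gamma$ is $T$-free.
\end{lemma}

\begin{proof}
First, if $Z_1$ is any end cluster, then $Z_1^+$ does not embed into $\Sigma$. By Lemma~\ref{cluster}, an embedding would carry $Z_1$ into one clique. For each $x\in Z_1$, this clique would contain the images of $x$ and of all but at most one of its $e(x)$ neighbors outside $Z_1$. It would thus have at least $m(Z_1)>k$ vertices.

This proves the lemma if $Z$ is the only cluster. Otherwise, call an edge of $T$ \emph{central} if neither of its two sides (the components left on deleting it) embeds into $\Sigma$. The edge $ab$ is central, since $A$ contains $Z^+$ and $B$ contains $Z_1^+$ for another end cluster $Z_1$.

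Suppose that $f$ embeds $T$ into $\Gamma$, and let $xy$ be central. Then $f(xy)$ is an edge of $B$, as otherwise the side of $xy$ whose image avoids $b$ would be mapped into $\Sigma$. Regard $f(xy)$ as an edge of $T$. Its side away from $b$ is also a component of $\Gamma-f(xy)$, and so contains the image of one side of $xy$. Its other side contains $A$. Hence $f(xy)$ is central. Thus $f$ maps the central edges injectively to central edges other than $ab$, which is impossible.
\end{proof}

\begin{lemma}\label{IIplace}
For each vertex $u$ of $\Sigma$, some embedding of $T_v$ into $\Gamma$ takes $v$ to $u$.
\end{lemma}

\begin{proof}
Let $A_v$ be $A$ with the legs at $v$ deleted. Since $b$, when present, is joined to all of $\Sigma$, it is enough to embed $A_v$ into $\Sigma$ with $v$ going to $u$. If $Z=\{v\}$, then $A_v$ is a single vertex. So assume that $v$ is a leaf of $Z$, with neighbor $v'$ in $Z$.

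As the connectors have length $3$, the vertex $u$ either lies in a clique $Q$ or is an inner vertex of a connector adjacent to a clique $Q$. Put $Z_0=Z$ in the first case and $Z_0=Z-v$ in the second. Then $A_v$ consists of $Z_0$ and some pendant paths, which we call \emph{arms}. In the second case the edge $v'v$ is an arm. If $e_0(x)$ denotes the number of arms at $x$, then in both cases
\[
\sum_{x\in Z_0}\max(1,e_0(x))\le m(Z)-e(v)+1\le k.
\]

Map $Z_0$ injectively into $Q$. In the first case send $v$ to $u$, and in the second send $v'$ to the neighbor of $u$ in $Q$. At each vertex of $Z_0$ that has arms, send one arm through the exit at its image, choosing the arm $v'v$ at $v'$ in the second case. Send each remaining arm to an unused vertex of $Q$ and, if it continues, through the exit there. The displayed inequality says that $Q$ has enough vertices. By the girth condition, the exits of $Q$ extend to disjoint paths of length $t$, along which the arms can be completed.
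\end{proof}

Corollary~\ref{criterion}, with $L=3$, now gives the following.

\begin{proposition}\label{propII}
No tree in Case II admits a weakly universal $T$-free graph.
\end{proposition}

\section{The Tree Conjecture}\label{end}

\subsection{Paths and near-paths}

We consider graphs with vertices colored from a finite set, and isomorphisms that preserve colors. Call $H'$ a \emph{safe extension} of $H$ if $H$ is an induced subgraph of $H'$, and every induced subgraph of $H'$ with at most $t$ vertices is isomorphic to an induced subgraph of $H$. A safe extension of a $T$-free graph is $T$-free.

Suppose that $R\subseteq V(H)$, and that only finitely many vertices of $R$ have neighbors outside $R$. Refine the coloring of $H-R$ so that it records the neighbors of each vertex in $R$. Take a safe extension of $H-R$ for this coloring, and join it to $R$ as the colors prescribe. The result is a safe extension of $H$. We call this \emph{extending over $R$}.

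\begin{lemma}\label{list}
For each $n$ and each finite set of colors, there is a finite list of countable colored graphs which includes, up to isomorphism, a safe extension of every countable colored graph having no path with more than $n$ vertices.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose first that $H$ is connected, and let $R$ be a longest path. Any two longest paths in a connected graph meet, so $H-R$ has no path with $n$ vertices. By induction we can extend over $R$ with only finitely many possible outcomes.

For general $H$, replace each component by one of these outcomes, and add infinitely many copies of each outcome that has been used at least $t$ times. This extension is safe, because $t$ vertices meet at most $t$ of the copies. Every multiplicity is now less than $t$ or infinite, so only finitely many graphs arise.
\end{proof}

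\begin{proposition}\label{positive}
If $T$ is a path or a near-path, a strongly universal $T$-free graph exists.
\end{proposition}

\begin{proof}
It suffices to find a countable list of countable graphs which includes a safe extension of each connected countable $T$-free graph $H$. We can then take the disjoint union of $\aleph_0$ copies of each $T$-free member of the list. Lemma~\ref{list} covers the graphs $H$ with no path of length $6t$. So suppose that $H$ has such a path, in which case $T$ is a near-path.

We claim that the midpoint $x$ of any path of length $4t$ in $H$ has degree $2$. A neighbor of $x$ off the path gives a copy of $T$ at once. Suppose that $x$ has a third neighbor $y$ on the path, say to the right, and let $x'$ be the vertex immediately to the right of $x$. The $2t-1$ vertices beyond $x'$ include a path with $t$ vertices starting at $y$. Together with $x'$ and the left half of the path, this gives a copy of $S(2t,t,1)$, which contains $T$. The claim follows.

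Thus the middle $2t+1$ vertices of a path of length $6t$ have degree $2$. Let $R$ be the component containing them in the graph induced on the vertices of degree $2$. Then $R$ is a cycle, a double ray, a ray or a finite path, and only its endpoints can have neighbors outside it.

Each component of $H-R$ contains a vertex $x$ adjacent to an endpoint of $R$, and the degree of $x$ in $H$ is not $2$. By the claim, no path of length $2t$ in $H-R$ starts at $x$. So that component has no path of length $4t$, since we could go from $x$ to such a path and follow its longer part. Now use Lemma~\ref{list} to extend over $R$. There are countably many possibilities for $R$, and finitely many outcomes for each.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(3\Rightarrow2)$ is Proposition~\ref{positive}, and $(2\Rightarrow1)$ is trivial. For $(1\Rightarrow3)$, let $T$ be neither a path nor a near-path. Then $T$ is a tripod with all legs of length at least $2$, or falls under Case I, or falls under Case II. Propositions \ref{tripod}, \ref{propI} and \ref{propII}, respectively, show that no weakly universal $T$-free graph exists.
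\end{proof}

\end{document}
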